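\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\GS}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CBar}{\overline{\mathcal{C}}}
\newcommand{\qu}{\triangleright}
\newcommand{\kbar}{\bar{k}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title{How to count in structure groups and monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
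Dietzel, Feingesicht and Lebed determined the growth series of several structure groups and monoids attached to symmetric and dihedral groups. We give short, self-contained proofs of their four growth theorems. The largest saving concerns the monoids of dihedral quandles. One division with remainder produces a factor $e_1e_0$, and behind this factor any two adjacent indices can be shifted by $2$. These two facts solve the word problem for finite and infinite dihedral quandles at once.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a subset of a group, stable under the operation $x\qu y=xyx^{-1}$. The map $(x,y)\mapsto(x\qu y,x)$ solves the Yang--Baxter Equation, and gives rise to the presentation
\[
\langle\ e_x : x\in X \ \mid\ e_xe_y=e_{x\qu y}e_x : x,y\in X\ \rangle .
\]
Read in groups, it defines the \emph{structure group} $\As(X)$. Read in monoids, it defines the \emph{structure monoid} $\As^+(X)$. Both are free abelian when the elements of $X$ commute, and growth measures how far they depart from this case. The \emph{growth series} of a group or monoid $M$ is
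\[
\GS_M(t)=\sum_{w\in M}t^{l(w)},
\]
where $l(w)$ is the least number of letters in a word for $w$. The letters are the $e_x$ in a structure monoid and the $e_x^{\pm1}$ in a structure group. For a group $G$ with another generating set $C$, we write $\GS_{G,C}$.

The examples of interest are the symmetric group $\Sym_d$, its set of transpositions $\T_d$, the dihedral group $\D_d$ of order $2d$, and its set of reflections $\R_d$. The main result of Dietzel, Feingesicht and Lebed \cite{DFL} consists of four formulae, which we reprove in full generality. Two concern groups:
\begin{align*}
\GS_{\As(C)}(t)&=\frac{1+t^2}{1-t^2}\,\GS_{G,C}(t)+t\,\GS_{G,C}'(t),\\
\GS_{\As(G)}(t)&=\#[G,G]\left(\frac{1+t}{1-t}\right)^{c}-(1+t)^2\Delta_G(t).
\end{align*}
Their hypotheses and notation are given with Theorems \ref{T:A} and \ref{T:B}. They cover $\T_d$ and $\Sym_d$, as well as $\R_d$ and $\D_d$ for odd $d$. The other two, Theorems \ref{T:C} and \ref{T:D}, concern monoids and take up most of \cite{DFL}:
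\begin{align*}
\sum_{d\ge0}\GS_{\As^+(\T_d)}(t)\frac{x^d}{d!}&=\exp\left(\frac{(1-tx)^{-t}-1-t^4x}{t^2(1-t^2)}\right),\\
\GS_{\As^+(\R_d)}(t)&=1+d\Bigg(t+\sum_{c\mid d}\frac{\varphi(c)}{c}\,t^2+\tau(d)\frac{t^3}{1-t}+\tau\Big(\frac d2\Big)\frac{t^4}{2(1-t)^2}\Bigg).
\end{align*}

The elements of $\As^+(X)$ are the orbits of the Hurwitz action of braid groups on tuples from $X$, so the word problem in these monoids has a long history. For transpositions, it goes back to Clebsch \cite{Cle} and Hurwitz \cite{Hur}, and was solved for arbitrary products by Kluitmann \cite{Klu}. For dihedral groups, it was solved by Sia \cite{Sia} and Berger \cite{Ber}; see also Catanese, L\"onne and Perroni \cite{CLP}. The infinite dihedral quandle is treated in \cite{NNSW}, as recalled in \cite{HW}. We use none of these classifications, and claim no novelty for the statements below.

Our main simplification is for $\R_d$. The proofs in \cite{DFL} and \cite{CLP} run the Euclidean algorithm on triples of letters to turn a word into a product of squares and a short tail, and then normalise the squares and the tail. In \cite{DFL}, this takes a case analysis on the tail, two lemmas based on the Chinese remainder theorem, and a lift from $\Z_d$ to $\Z$. We never form squares. We extract a single factor $e_1e_0$ by a minimal choice (Lemma \ref{L:Gap}), and use it to adjust the other letters one by one (Lemma \ref{L:Shift}). The same argument serves for even and odd lengths, and for even, odd and infinite $d$.

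Both lemmas have precursors. The first replaces the Euclidean algorithm of \cite[Lemma 2.1]{CLP} and \cite[\S4]{DFL}. The second lets $e_1e_0$ play the part of the rotation in \cite[Lemma 2.2]{CLP}; its special case for squares appears in \cite[\S4]{DFL}. In the language of Kulikov \cite{Kul}, it shows that $e_1e_0$ is a stabilising element.

For $\T_d$, we use the classical device, familiar from proofs of Clebsch's theorem, of minimising the number of letters that move one point. It yields a normal form whose generating series is visibly a product. This removes the need for the rewriting theory of minimal factorisations used in \cite{DFL}. As there, both monoid counts are assembled from those of the ``full'' elements.

For groups, the original arguments were already short. We replace the rewriting proof of Lebed's embedding theorem \cite{Leb} with a splitting argument, and obtain the first formula as the derivative of a series. The count behind the second formula is that of \cite{DFL}, included for completeness.

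\section{How to count in structure groups of transposition and reflection type}

The following notions come from \cite{Leb,DFL}.

\begin{defn}
A \emph{$\CBar$-presentation} of a group $G$ has only relations $a\qu b=c$ between generators and power relations $a^p=1$, where $a$ is a generator and $p\ge2$. At most one power relation is allowed per conjugacy class of $G$. The presentation is \emph{of class $2$} if its generators form one conjugacy class and it has a single power relation, $a^2=1$.
\end{defn}

\begin{thm}\label{T:A}
If $G$ has a $\CBar$-presentation of class $2$ on a finite set $C$, then
\[
\GS_{\As(C)}(t)=\frac{1+t^2}{1-t^2}\,\GS_{G,C}(t)+t\,\GS_{G,C}'(t).
\]
\end{thm}

The theorem applies to $(\Sym_d,\T_d)$ for $d\ge2$ and to $(\D_d,\R_d)$ for odd $d$. Indeed, the conjugation relations among the elements of $C$, together with one relation $a^2=1$, imply the Coxeter relations and express all of $C$ through the Coxeter generators. The classical series $\GS_{\Sym_d,\T_d}=\prod_{k=1}^{d-1}(1+kt)$ (see \cite{ST}) and $\GS_{\D_d,\R_d}=1+dt+(d-1)t^2$ then give
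\begin{align*}
\GS_{\As(\T_d)}(t)&=\frac{1+t^2}{1-t}\prod_{k=2}^{d-1}(1+kt)+t\prod_{k=1}^{d-1}(1+kt)\sum_{k=1}^{d-1}\frac{k}{1+kt},\\
\GS_{\As(\R_d)}(t)&=\frac{2dt}{1-t}+1+(d-1)t^2\qquad(d\text{ odd}).
\end{align*}

Both group theorems rest on the following result of Lebed \cite{Leb}.

\begin{lem}\label{L:Embed}
Let $X$ be a union of $m$ conjugacy classes of $G$ containing the generators of a $\CBar$-presentation. Let $\pi\colon\As(X)\to G$ send $e_x$ to $x$, and let $\Ab\colon\As(X)\to\Z^m$ send $e_x$ to the basis vector indexed by the class of $x$. Then $\pi$ maps $\Ker\Ab$ bijectively onto $[G,G]$. In particular, $(\pi,\Ab)$ is injective.
\end{lem}

\begin{proof}
In $A=\As(X)$, we have $we_xw^{-1}=e_{\pi(w)\qu x}$. So $K=\Ker\pi$ is central. As $\pi$ is onto, generators from the same class are conjugate in $A$. Hence $\Ker\Ab=[A,A]$, and this subgroup maps onto $[G,G]$.

Let $Z\subseteq K$ be generated by the elements $e_a^p$, one for each power relation. The assignment $a\mapsto e_aZ$ respects the presentation of $G$, so it splits the central extension $A/Z\to G$. Thus $A/Z\cong G\times K/Z$, whence $K\cap[A,A]\subseteq Z$. But $\Ab$ is injective on $Z$, since it sends the $e_a^p$ to non-zero multiples of distinct basis vectors. So $K\cap[A,A]=1$.
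\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Lemma \ref{L:Embed} embeds $\As(C)$ in $G\times\Z$, with $e_x^{\pm1}=(x,\pm1)$ because $x^2=1$. The elements given by words of exactly $n$ letters therefore form the set
\[
C^n\times\{-n,-n+2,\dots,n\},\qquad\text{where } C^n=\{x_1\cdots x_n: x_i\in C\}\subseteq G.
\]
In both $G$ and $\As(C)$ the relators have even length, so an element of length $l$ is given by words of exactly the lengths $l,l+2,l+4,\dots$. Hence
\[
\frac{\GS_{\As(C)}(t)}{1-t^2}=\sum_{n\ge0}(n+1)\,\#C^n\,t^n=\Big(t\sum_{n\ge0}\#C^n\,t^n\Big)'=\left(\frac{t\,\GS_{G,C}(t)}{1-t^2}\right)'.
\]
Expanding the derivative gives the formula.
\end{proof}

\section{How to count in structure groups of permutation and dihedral type}

Let $G$ be a finite group with conjugacy classes $\CC_0=\{1\},\CC_1,\dots,\CC_{c-1}$. Powers of classes are taken as subsets of $G$, with $\CC^0=\{1\}$ and $\CC^{-k}=(\CC^{-1})^k$. For an integer vector $k$, put $|k|=\sum_i|k_i|$.

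\begin{defn}
The \emph{defect series} of $G$ is
\[
\Delta_G(t)=\sum_{\kbar\in\Z^{c-1}}\delta(\kbar)\,t^{|\kbar|},\qquad\text{where }\ \delta(\kbar)=\#[G,G]-\#\prod_{i=1}^{c-1}\CC_i^{k_i}.
\]
\end{defn}

\begin{thm}\label{T:B}
Let $G$ be a finite group with a $\CBar$-presentation, in which every element of $[G,G]$ is a commutator. Then
\[
\GS_{\As(G)}(t)=\#[G,G]\left(\frac{1+t}{1-t}\right)^{c}-(1+t)^2\Delta_G(t).
\]
\end{thm}

The commutator condition holds in $\Sym_d$ by \cite[Theorem 1]{Ore}. It holds in $\D_d$ for odd $d$, since every rotation is the commutator of a rotation and a reflection.

\begin{proof}
Apply Lemma \ref{L:Embed} with $X=G$. The fibre of $\Ab$ over $k=(k_0,\kbar)\in\Z^c$ has $\#[G,G]$ elements, and $\pi$ is injective on it. A word for such an element has length $|k|+2j$ with $j\ge0$. Here $j=0$ exactly when, for each $i$, the word has $|k_i|$ letters from $\CC_i$, all with exponent of the sign of $k_i$. Since conjugacy classes commute as subsets, $\pi$ maps these words onto $\prod_i\CC_i^{k_i}$. So all but $\delta(\kbar)$ elements of the fibre have length $|k|$, and at least one does.

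By the hypothesis and Lemma \ref{L:Embed}, each element of $\Ker\Ab$ has the form $[e_a,e_b]=e_{a\qu b}e_b^{-1}$. Thus the remaining $\delta(\kbar)$ elements have length $|k|+2$. Summing over $k$, with $\sum_{k_i\in\Z}t^{|k_i|}=\frac{1+t}{1-t}$, we obtain
\[
\GS_{\As(G)}(t)=\#[G,G]\left(\frac{1+t}{1-t}\right)^{c}+(t^2-1)\,\frac{1+t}{1-t}\,\Delta_G(t).\qedhere
\]
\end{proof}

\section{How to count in structure monoids of transposition solutions}

The relations of $\As^+(\T_d)$ preserve the length of a word, its product in $\Sym_d$, and the subgroup generated by its letters. View each letter $e_{(i,j)}$ as an edge on the vertex set $\{1,\dots,d\}$. The components of this graph are the orbits of that subgroup, so they depend only on the element represented.

\begin{defn}
An element of $\As^+(\T_d)$ is \emph{full} if its graph is connected. Its letters then generate $\Sym_d$.
\end{defn}

The next lemma is standard; compare \cite[\S1.1]{Kul} and \cite[\S3]{DFL}.

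\begin{lem}\label{L:Square}
If $h$ lies in the subgroup generated by the letters of $w$, then $we_x^2=we_{h\qu x}^2$ for all $x\in\T_d$.
\end{lem}

\begin{proof}
Squares are central, as $e_x^2e_y=e_{x^2\qu y}e_x^2=e_ye_x^2$. So the square can be placed next to any letter $e_y$ of $w$, where $e_ye_x^2=e_{y\qu x}^2e_y$, and then moved back. Iterate, writing $h$ as a product of such transpositions $y$.
\end{proof}

\begin{pro}\label{P:Transp}
For $d\ge2$, the full elements of $\As^+(\T_d)$ are represented, each exactly once, by the words
\[
e_{(1,2)}^m\,f_3\cdots f_d,\qquad m\ge1,\quad f_j\in\{e_{(1,j)},\dots,e_{(j-1,j)},\ e_{(1,j)}^2\}.
\]
\end{pro}

\begin{proof}
These words are full. They represent distinct elements: if $g$ is the product of such a word and $d\ge3$, then $g^{-1}(d)$ equals $a$ for $f_d=e_{(a,d)}$, and $d$ for $f_d=e_{(1,d)}^2$. So $g$ determines $f_d$, then $f_{d-1}$, and so on, and the length determines $m$.

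We prove existence by induction on $d$, the case $d=2$ being clear. Let $d\ge3$. Represent a full element $w$ by a word in which the number $k\ge1$ of letters moving $d$ is least. The relation $e_xe_y=e_ye_{y\qu x}$ carries the other letters to the left without changing $k$. Among the last $k$ letters, two distinct neighbours would allow us to lower $k$, since $e_{(a,d)}e_{(b,d)}=e_{(a,b)}e_{(a,d)}$ for $a\ne b$. Hence
\[
w=u\,e_{(a,d)}^k
\]
for a word $u$ in $\T_{d-1}$. The vertex $d$ has only one neighbour, so $u$ is full in $\As^+(\T_{d-1})$.

If $k\ge3$, then $ue_{(a,d)}^{k-2}$ is full, and Lemma \ref{L:Square} turns the last square into $e_{(1,2)}^2$, contradicting minimality. If $k=2$, the same lemma allows us to take $a=1$. So $w=uf_d$, and the induction hypothesis applies to $u$.
\end{proof}

\begin{thm}\label{T:C}
With $(1-tx)^{-t}$ read as a binomial series, we have
\[
\sum_{d\ge0}\GS_{\As^+(\T_d)}(t)\frac{x^d}{d!}=\exp\left(\frac{(1-tx)^{-t}-1-t^4x}{t^2(1-t^2)}\right).
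\]
\end{thm}

\begin{proof}
Let $F_d(t)$ count the full elements by length. Then $F_1=1$, and for $d\ge2$ Proposition \ref{P:Transp} gives
\[
F_d=\frac{t}{1-t}\prod_{j=3}^d\big((j-1)t+t^2\big)=\frac{t^d\cdot t(t+1)\cdots(t+d-1)}{t^2(1-t^2)}.
\]
By the binomial series,
\[
\sum_{d\ge1}F_d\frac{x^d}{d!}=x+\frac{(1-tx)^{-t}-1-t^2x}{t^2(1-t^2)}=\frac{(1-tx)^{-t}-1-t^4x}{t^2(1-t^2)}.
\]
A relation applied to a word either acts inside one component of its graph, or commutes letters from two different components. So an element of $\As^+(\T_d)$ amounts to a partition of $\{1,\dots,d\}$ together with a full element on each block $B$. Thus $\GS_{\As^+(\T_d)}$ is the sum of $\prod_BF_{\#B}$ over all partitions. By the exponential formula \cite[Chapter 3]{Wilf}, these sums have exponential generating series $\exp\big(\sum_{d\ge1}F_dx^d/d!\big)$.
\end{proof}

\section{Normal forms behind a pair of reflections}

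Identify $\R_d$ with $\Z_d=\Z/d\Z$, so that $x\qu y=2x-y$. In this section we allow $d=0$, which gives the infinite reflection solution on $\Z$. Indices are written as integers and read modulo $d$. The defining relation $e_xe_y=e_{2x-y}e_x$ yields three rules:
\begin{align}
e_xe_y&=e_ye_{2y-x},\label{E:Jump}\\
e_{a+s}e_a&=e_{a+2s}e_{a+s},\label{E:Slide}\\
e_{a+s}e_a\cdot e_y&=e_{y+2s}\cdot e_{a+s}e_a.\label{E:Pass}
\end{align}
By \eqref{E:Jump}, any letter can be carried unchanged to the left. By \eqref{E:Slide}, the element $e_{a+s}e_a$ does not change when a multiple of $s$ is added to $a$. By \eqref{E:Pass}, any two adjacent letters can be carried unchanged in either direction. We put
\[
q=e_1e_0,\qquad\text{so that } q=e_{a+1}e_a\text{ for all }a.
\]

\begin{defn}
Let $w=e_{a_1}\cdots e_{a_n}$ with $n\ge1$.
\begin{enumerate}
\item Its \emph{support} is the smallest coset of a subgroup of $\Z_d$ containing all the $a_i$. We call $w$ \emph{full} if its support is $\Z_d$.
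\item Its \emph{weight} is $a_1-a_2+a_3-\cdots\pm a_n\in\Z_d$.
\item The \emph{parity} of a letter is the class of its index in $\Z_d/2\Z_d$. The \emph{odd length} of $w$ is the number of its letters of non-zero parity. It is always $0$ for odd $d$.
\end{enumerate}
\end{defn}

These are invariants of the element $w\in\As^+(\R_d)$. Indeed, a coset contains $x$ and $y$ if and only if it contains $2x-y$ and $x$; we have $(2x-y)-x=x-y$; and the defining relation swaps the parities of two adjacent letters.

\begin{thm}\label{T:Refl}
For $n\ge3$, the full elements of length $n$ in $\As^+(\R_d)$ are the products $qv$ with $v$ of length $n-2$. Two such products $qv$ and $qv'$ are equal if and only if $v$ and $v'$ have the same odd length and the same weight.
\end{thm}

The proof needs two lemmas.

\begin{lem}\label{L:Gap}
Every full element $w$ of length at least $3$ has the form $qv$.
\end{lem}

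\begin{proof}
Call an integer $s$ a \emph{gap} if some word for $w$ has a factor $e_{a+s}e_a$. By \eqref{E:Pass}, we then have $w=e_{a+s}e_av$ for a non-empty word $v$. Let $x$ be any integer such that $e_x$ is a letter of $v$. Carry $e_x$ to the front of $v$ by \eqref{E:Jump}, and replace $a$ with any $a'\in a+s\Z$ by \eqref{E:Slide}. The factor $e_{a'}e_x$ appears, so
\begin{equation}\label{E:Gaps}
\text{every element of } a-x+s\Z \text{ is a gap.}
\end{equation}

A non-zero gap exists: for $d>0$ we may add $d$ to any gap, and for $d=0$ a full word has two distinct neighbours. By \eqref{E:Gaps}, a positive gap exists. Let $s$ be the least one. Then \eqref{E:Gaps} forces $s\mid a-x$ for every $x$ as above, since a non-zero remainder would be a smaller positive gap. Applying this to both $x$ and $x+d$ gives $s\mid d$. All indices of $e_{a+s}e_av$ lie in $a+s\Z_d$, so fullness gives $s=1$.
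\end{proof}

\begin{exa}
For $d=0$, the gaps $5$, $3$, $1$ appear in turn in
\[
e_5e_0e_2=e_{10}e_5e_2=e_5e_2e_4=e_8e_5e_4=e_5e_4e_6=qe_6.
\]
\end{exa}

\begin{lem}\label{L:Shift}
For all words $u,v$ and all $x,y$, we have $q\,u\,e_xe_y\,v=q\,u\,e_{x+2}e_{y+2}\,v$.
\end{lem}

\begin{proof}
By \eqref{E:Pass}, $qu=u'q$ for some word $u'$, so we may assume that $u$ is empty. Apply \eqref{E:Pass} first to the pair $q$, then to the pair $e_{x+2}e_{y+2}$, with $s=x-y$:
\[
q\,e_xe_y=e_{x+2}e_{y+2}\,e_1e_0=e_{1+2s}e_{2s}\,e_{x+2}e_{y+2}=q\,e_{x+2}e_{y+2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Refl}]
Every $qv$ is full, so the first claim is Lemma \ref{L:Gap}. The odd length and weight of $qv$ differ from those of $v$ by constants, which proves the ``only if'' part.

Conversely, let $v$ and $v'$ have the same odd length and weight. As adjacent parities can be swapped, we may assume that they have the same sequence of parities. Behind $q$, Lemma \ref{L:Shift} lets us add any element of $2\Z_d$ to two adjacent indices of $v$, which preserves the parities and the weight. Doing this at positions $(1,2)$, then $(2,3)$, and so on, we make $v$ agree with $v'$ except possibly in the last letter. The weights being equal, the last letters agree too.
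\end{proof}

\begin{rem}
The normal forms of \cite[\S\S4--5]{DFL} follow. A word $e_0^ke_1^le_c$ with $k,l>0$ is full, so it equals any full element $w$ with the same length, odd length and weight. For odd $d$, take $l=1$; the length and weight then fix $k$ and $c$. For even $d$, including $d=0$, both parities occur in $w$. Choose for $c$ a parity occurring at least twice; the three invariants then fix $k$, $l$ and $c$.
\end{rem}

\section{How to count in structure monoids of reflection solutions}

Let $\varphi$ be Euler's function. Let $\tau(a)$ be the number of divisors of $a$, with $\tau(a)=0$ if $a$ is not an integer.

\begin{thm}\label{T:D}
For every $d\ge1$,
\[
\GS_{\As^+(\R_d)}(t)=1+d\Bigg(t+\sum_{c\mid d}\frac{\varphi(c)}{c}\,t^2+\tau(d)\frac{t^3}{1-t}+\tau\Big(\frac d2\Big)\frac{t^4}{2(1-t)^2}\Bigg).
\]
\end{thm}

\begin{proof}
The coefficients of $t^0$ and $t^1$ are clear. For $n\ge2$, let $N_c(n)$ be the number of full elements of length $n$ in $\As^+(\R_c)$. For each $c\mid d$, the group $\Z_d$ has $d/c$ cosets of size $c$. The map $x\mapsto a+\frac dcx$ identifies $\R_c$ with such a coset and respects $\qu$, and rewriting never leaves the coset. So there are $N_c(n)$ elements of length $n$ with this support, and the coefficient of $t^n$ is
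\[
\sum_{c\mid d}\frac dc\,N_c(n).
\]

The element $e_{a+s}e_a$ of $\As^+(\R_c)$ is full exactly when $s$ is invertible modulo $c$. By \eqref{E:Slide}, it then depends only on its weight $s$. Hence $N_c(2)=\varphi(c)$, as required.

For $n\ge3$, Theorem \ref{T:Refl} says that $N_c(n)$ is the number of pairs (odd length, weight) of words of length $n-2$. For odd $c$, only the weight varies, and it takes $c$ values. For even $c$, the odd length takes the $n-1$ values $0,\dots,n-2$, and the weight is congruent to it modulo $2$. All $c/2$ such weights occur, as one sees by varying the last letter within its parity. Thus
\[
N_c(n)=\begin{cases}c&\text{for odd }c,\\ c+c\,\dfrac{n-3}{2}&\text{for even }c.\end{cases}
\]
Since $d$ has $\tau(d/2)$ even divisors, the coefficient of $t^n$ is $d\big(\tau(d)+\tau(\frac d2)\frac{n-3}{2}\big)$. The formula follows from $\sum_{n\ge3}(n-3)t^n=t^4/(1-t)^2$.
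\end{proof}

\end{document}
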